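# The hyperelliptic Fay identities of Pfaffian type by the residue theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borot and Buc-d'Alché found three identities for the theta functions with matrices $\tau$, $\tau/2$ and $2\tau$, where $\tau$ is the period matrix of a hyperelliptic curve. We show that each identity says that the residues of one explicit differential sum to zero. The two Pfaffian identities come from the same differential. The proof also supplies a normalising constant that is missing from the published formulas.

## 1. Introduction

The main results of Borot and Buc-d'Alché [BB] are their Theorems 5.1, 5.4 and 5.7, labelled $\beta=2,1,4$. They give two proofs, and I know of no later one.

- **By random matrices.** This proof inserts the multi-cut asymptotics of Borot and Guionnet [BG] into exact formulas of Borodin and Strahov [BS]. It concludes by density arguments and analytic continuation in the moduli.
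- **By geometry.** This is the simpler of the two. It shows that a quotient of the two sides is constant, using Riemann's theorem on the zeros of theta functions, non-speciality of the zero divisor, and several pole cancellations that are not written out. The case $\beta=1$ also needs the binary addition theorem, and $\beta=4$ needs the modular transformation law. For $\beta=1$ the argument passes through an intermediate statement that needs repair (Remark 2).

**What is new.** We prove all three identities directly, using only the quasi-periodicity of theta series, the defining properties of the prime form, and the theorems of Liouville and Cauchy. Each term of each identity is one residue. For $\beta=1,4$ the differential also has poles at the Weierstrass points, and their residues cancel in pairs.

The argument uses no addition theorem, modular transformation or trisecant identity. It never divides by the theta function in the identity, so it needs no information about its zeros. It covers all the curves, markings, points and characteristics of [BB]. The whole proof, with every computation, is Section 3.

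**Sources of the ideas.** Applying the residue theorem to a product of two theta functions is a standard device in the theory of Baker–Akhiezer functions [K]; see the review [Z]. Opposite residues at paired fixed points of an involution occur in the theory of Prym varieties [Be, IKN]. The Pfaffian identities have the shape of the Prym quadrisecant identity of Fay and Beauville–Debarre; see [T, §7]. No result of these works is used.

## 2. Statement

### The curve and its prime form

Let $C$ be the compact curve
$$s^2=\prod_{h=0}^g(x-a_h)(x-b_h),\qquad g\ge1,$$
with distinct complex branch points. Let $X$ be the function $x$, with poles $\infty_\pm$, and let $\jmath$ be the hyperelliptic involution.

Fix a marking, that is, a symplectic homology basis $(A_h,B_h)_{h=1}^g$, with period matrix $\tau$. Fix any lifts of $\infty_\pm$ to the universal cover $\widetilde C$. Let $u:\widetilde C\to\mathbb C^g$ be the Abel map with $u(\infty_+)=0$, and put $U=u(\infty_-)$. Recall that $\jmath^*du=-du$.

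Write $\mathbf e(x)=e^{2\pi i x}$ and
$$\vartheta_{\mu,\nu}(y\mid\tau)=\sum_{k\in\mathbb Z^g+\mu}\mathbf e\big(\tfrac12k\cdot\tau k+k\cdot(y+\nu)\big).$$

Let $E(z,w)$ be the usual prime form, a holomorphic $(-\frac12,-\frac12)$-form on $\widetilde C\times\widetilde C$. We use its standard properties [F, Ch. II], [M, Ch. IIIb, §1].

**(E1)** $E$ is antisymmetric. It vanishes only when $z$ and $w$ lie over the same point of $C$, and then to first order. In a local coordinate $\xi$,
$$E(z,w)\sim\frac{\xi(z)-\xi(w)}{\sqrt{d\xi(z)}\sqrt{d\xi(w)}}\qquad(z\to w).$$

**(E2)** When $t$ goes round a cycle with period $m+\tau n$, the form $E(t,w)$ is multiplied by
$$\pm\,\mathbf e\big(-n\cdot(u(t)-u(w)+\tfrac12\tau n)\big).$$
The sign is independent of $w$, so it cancels from products and quotients of an even number of factors.

We turn values of forms into numbers using the following local coordinates, each with a fixed square root of its differential:

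- $1/X$ at $\infty_\pm$;
- $\sqrt{X-X(p)}$ at a Weierstrass point $p$;
- $X$ at every other point.

Define
$$\eta(z)=\frac{E(\infty_+,\infty_-)}{E(z,\infty_+)E(z,\infty_-)},\qquad
\kappa=-\frac1{E(\infty_+,\infty_-)^2},\qquad
H(z,w)=\frac{E(z,w)^2}{X(z)-X(w)}.$$
Note that $H$ is antisymmetric.

### The three theta functions

Fix any $\mu,\nu\in\mathbb C^g$. To each $\beta$ attach a function $f$, a lattice $\Lambda_\beta$ and a level $\ell$:
$$
\begin{array}{c|c|c|c}
\beta& f(y)&\Lambda_\beta&\ell\\ \hline
2&\vartheta_{\mu,\nu}(y\mid\tau)&\mathbb Z^g+\tau\mathbb Z^g&1\\
1&\vartheta_{\mu,\nu}(y\mid\tau/2)&\mathbb Z^g+\tfrac12\tau\mathbb Z^g&2\\
4&\vartheta_{\mu,\nu}(2y\mid2\tau)&\tfrac12\mathbb Z^g+\tau\mathbb Z^g&2
\end{array}
$$
Each $\Lambda_\beta$ contains the period lattice $\Lambda_2$. The function $f$ is entire, and shifting the summation index gives
$$f(y+\lambda)=\chi_\lambda\,\mathbf e(-\ell\,n\cdot y)\,f(y)\qquad\text{for }\lambda=m+\tau n\in\Lambda_\beta .\tag{1}$$
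Here $m,n$ are real vectors, and $\chi_\lambda\ne0$ is independent of $y$. Nothing else about $f$ is needed.

### Markings

For $\beta=1,4$ we use the following property of the marking.

> **(P)** The Weierstrass points can be grouped into pairs $\{p,q\}$ with $u(q)-u(p)\in\Lambda_\beta$.

The markings in [BB] are those obtained by deforming the standard marking of a curve with real branch points $a_0<b_0<\dots<a_g<b_g$; see the opening of their Section 5. **All of them satisfy (P), for both $\beta=1$ and $\beta=4$.**

Indeed, the preimage of the interval between two consecutive branch points $X(p),X(q)$ is a cycle $\gamma$. Since $\jmath^*du=-du$, we have $u(q)-u(p)\equiv\frac12\oint_\gamma du$ modulo periods. In the standard marking these cycles are, up to orientation:

- $A_h$ over the cut $[a_h,b_h]$, where $A_0=-A_1-\dots-A_g$;
- $B_h-B_{h-1}$ over the gap $[b_{h-1},a_h]$, where $B_0=0$, and $B_g$ over the gap through $\infty$.

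So pair the ends of each cut for $\beta=4$, and the ends of each gap for $\beta=1$. Under deformation, the integer coordinates of the period $2(u(q)-u(p))$ stay constant, so (P) persists.

### The theorem

For $z_1,\dots,z_4\in\widetilde C$, write
$$u_i=u(z_i),\quad x_i=X(z_i),\quad x_{ij}=x_i-x_j,\quad \eta_i=\eta(z_i),\quad E_{ij}=E(z_i,z_j),\quad H_{ij}=H(z_i,z_j).$$
Put $K=\kappa\,\eta_1\eta_2\eta_3\eta_4$ and
$$
\begin{aligned}
T_1&=f(0)\,f(u_1+u_2-u_3-u_4),&\qquad T_2&=f(u_1+u_2-U)\,f(U-u_3-u_4),\\
T_3&=f(u_1-u_3)\,f(u_2-u_4),& T_4&=f(u_1-u_4)\,f(u_2-u_3).
\end{aligned}
$$

**Theorem.** *The following identities hold meromorphically on $\widetilde C^4$.*

*(a) For $\beta=2$ and any marking,*
$$x_{14}x_{23}\,\frac{E_{12}E_{34}}{E_{13}E_{14}E_{23}E_{24}}\,T_1-\frac{x_{12}x_{34}}{E_{13}E_{24}}\,T_3=K\,E_{12}E_{34}\,T_2.\tag{2}$$

*(b) For $\beta=1$ or $4$ and any marking satisfying* (P),
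$$\frac{H_{12}H_{34}}{H_{13}H_{14}H_{23}H_{24}}\,T_1=\frac{T_4}{H_{14}H_{23}}-\frac{T_3}{H_{13}H_{24}}+K^2H_{12}H_{34}\,T_2.\tag{3}$$

Formula (2) is Theorem 5.1 of [BB], with $(z,w,z',w')=(z_1,z_2,z_3,z_4)$. Multiplying (3) by $x_{12}x_{34}/(x_{13}x_{14}x_{23}x_{24})$ gives
$$\Big(\frac{E_{12}E_{34}}{E_{13}E_{14}E_{23}E_{24}}\Big)^2T_1
=\frac{x_{12}x_{34}}{x_{13}x_{24}}\frac{T_4}{E_{14}^2E_{23}^2}
-\frac{x_{12}x_{34}}{x_{14}x_{23}}\frac{T_3}{E_{13}^2E_{24}^2}
+\frac{(K E_{12}E_{34})^2}{x_{13}x_{14}x_{23}x_{24}}\,T_2 .$$
This is their Theorem 5.4 for $\beta=1$ and their Theorem 5.7 for $\beta=4$, with $(z_1',z_2')=(z_3,z_4)$.

The one difference is that [BB] prints $1$ in place of $\kappa$. One can always rescale $X$ so that $\kappa=1$. Without that normalisation the factor is necessary (Remark 1).

## 3. Proof

By continuity, we may assume that $x_1,\dots,x_4$ are finite, distinct, and not branch points. For $t\in\widetilde C$ put
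$$\Phi(t)=f\big(u_1-u(t)\big)\,f\big(u(t)+u_2-u_3-u_4\big),\qquad
\rho(t)=\frac{E(t,z_2)}{E(t,z_1)E(t,z_3)E(t,z_4)}.$$
Then $\Phi$ is a holomorphic function. The $1$-form $\rho$ has simple poles over $z_1,z_3,z_4$ and a simple zero over $z_2$.

Take a path from $\infty_+$ to $z_2$, apply $\jmath$ to its projection, and lift the result starting from $\infty_-$. The endpoint $\bar z_2$ lies over the conjugate of $z_2$ and satisfies $u(\bar z_2)=U-u_2$. The four theta products are therefore values of $\Phi$:
$$\Phi(z_1)=T_1,\qquad\Phi(\bar z_2)=T_2,\qquad\Phi(z_3)=T_3,\qquad\Phi(z_4)=T_4 .$$

We shall twice use the following immediate consequence of (E1) and (E2). If $u(p_1)+u(p_2)-u(q_1)-u(q_2)=M+\tau N$ with $M,N\in\mathbb Z^g$, then
$$\mathbf e(-N\cdot u(t))\,\frac{E(t,p_1)E(t,p_2)}{E(t,q_1)E(t,q_2)}\tag{4}$$
is a meromorphic function on $C$ with divisor $p_1+p_2-q_1-q_2$.

### Step 1. The differential $\Phi\rho^\ell$ is single-valued on $C$

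Put $v=u_1+u_3+u_4-u_2$. For $t,t'\in\widetilde C$, write $\lambda=u(t')-u(t)=m+\tau n$ with $m,n$ real, and set
$$J(t,t')=\mathbf e\big(n\cdot(u(t)+u(t')-v)\big).$$

If $\lambda\in\Lambda_\beta$, then (1) gives
$$f(y+\lambda)f(y')=\mathbf e\big(-\ell\, n\cdot(y-y')\big)f(y)f(y'+\lambda).$$
Taking $y=u(t)+u_2-u_3-u_4$ and $y'=u_1-u(t')$, we get
$$\Phi(t')=J(t,t')^{-\ell}\,\Phi(t)\qquad\text{whenever }u(t')-u(t)\in\Lambda_\beta.\tag{5}$$

Now let $t'$ be obtained from $t$ by going round a cycle, so that $m,n\in\mathbb Z^g$. By (E2), $\rho$ is multiplied by
$$\mathbf e\big(n\cdot(2u(t)+\tau n-v)\big)=J(t,t').$$
Hence $\Phi\rho^\ell$ descends to $C$. It is a $1$-form for $\beta=2$ and a quadratic differential for $\beta=1,4$.

### Step 2. The value of $\rho$ at $\bar z_2$

We claim that
$$\rho(\bar z_2)=-K\,\frac{E_{12}E_{23}E_{24}}{x_{12}x_{23}x_{24}}.\tag{6}$$

By (4) with $N=0$, the product $E(t,z_2)E(t,\bar z_2)\eta(t)$ is a function on $C$ with the same divisor as $X-x_2$. So, for a constant $c\neq0$,
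$$E(t,z_2)\,E(t,\bar z_2)\,\eta(t)=c\,(X(t)-x_2).\tag{7}$$
By (E1), $\eta(t)\sim\pm X(t)$ as $t\to\infty_\pm$. Thus
$$c=E(\infty_+,z_2)E(\infty_+,\bar z_2)=-E(\infty_-,z_2)E(\infty_-,\bar z_2).$$
Multiplying these two expressions gives $c^{-2}=\kappa\,\eta_2\,\eta(\bar z_2)$.

Next let $t\to\bar z_2$ in (7), and also put $t=z_i$ for $i=1,3,4$. This gives
$$E(\bar z_2,z_2)=\frac{c}{\eta(\bar z_2)},\qquad \frac1{E(\bar z_2,z_i)}=-\frac{\eta_i\,E_{i2}}{c\,x_{i2}}.$$
The product of these four quantities is $\rho(\bar z_2)$. Substituting the value of $c^{-2}$ gives (6).

### Step 3. Proof of (a)

Let $\beta=2$. The $1$-form
$$\Phi\,\rho\;\frac{X-x_4}{X-x_2}$$
is holomorphic on $C$ apart from at most simple poles at $z_1$, $z_3$ and $\bar z_2$. By (E1) and (6), the residues there are, respectively,
$$\frac{x_{14}E_{12}}{x_{12}E_{13}E_{14}}\,T_1,\qquad
-\frac{x_{34}E_{23}}{x_{23}E_{13}E_{34}}\,T_3,\qquad
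-K\,\frac{E_{12}E_{23}E_{24}}{x_{12}x_{23}}\,T_2 .$$
Their sum is zero. Multiplying it by $x_{12}x_{23}E_{34}/(E_{23}E_{24})$ gives (2). $\qquad\blacksquare$

### Step 4. Proof of (b)

Let $\beta=1$ or $4$. Put
$$R(t)=\frac{H(t,z_2)}{H(t,z_1)H(t,z_3)H(t,z_4)}=\rho(t)^2\,\frac{(X-x_1)(X-x_3)(X-x_4)}{X-x_2},
\qquad \Omega=\frac{\Phi R}{dX}.$$
By Step 1, $\Omega$ is a meromorphic $1$-form on $C$. It is regular at $\infty_\pm$, because $X^2/dX$ is. Its poles are at most simple and lie among $z_1,z_3,z_4,\bar z_2$ and the Weierstrass points.

**The four main residues.** As $t\to z_i$ we have $H(t,z_i)\sim X(t)-x_i$. Together with (6), this gives the residues at $z_1,z_3,z_4,\bar z_2$, respectively:
$$\frac{H_{12}}{H_{13}H_{14}}\,T_1,\qquad
\frac{H_{23}}{H_{13}H_{34}}\,T_3,\qquad
-\frac{H_{24}}{H_{14}H_{34}}\,T_4,\qquad
-K^2H_{12}H_{23}H_{24}\,T_2 .$$
After multiplication by $H_{34}/(H_{23}H_{24})$, the vanishing of their sum is exactly (3). It remains to show that the residues at the Weierstrass points sum to zero.

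**The Weierstrass residues.** At a Weierstrass point $p$ our coordinate $\xi$ satisfies $X-X(p)=\xi^2$. Hence
$$\operatorname{Res}_p\Omega=\tfrac12\Phi(p)R(p),\qquad \lim_{t\to p}H(t,p)=1 .$$

Let $p,q$ be lifts of two distinct Weierstrass points. Write $u(q)-u(p)=m+\tau n$, where $2m,2n\in\mathbb Z^g$. By (4), the function $\mathbf e(-2n\cdot u(t))E(t,q)^2/E(t,p)^2$ has the same divisor as $(X-X(q))/(X-X(p))$. So, for a constant $b\ne0$,
$$H(t,q)=b\;\mathbf e(2n\cdot u(t))\,H(t,p).\tag{8}$$
Letting $t\to p$ and $t\to q$ gives
$$H(p,q)=b\,\mathbf e(2n\cdot u(p)),\qquad 1=b\,\mathbf e(2n\cdot u(q))\,H(q,p).$$
Since $H(q,p)=-H(p,q)$, it follows that
$$b^{-2}=-\mathbf e\big(2n\cdot(u(p)+u(q))\big).$$
Now use (8) at $t=z_1,\dots,z_4$:
$$\frac{R(q)}{R(p)}=b^{-2}\,\mathbf e(-2n\cdot v)=-J(p,q)^2.\tag{9}$$

If $\{p,q\}$ is one of the pairs in (P), then (5) gives $\Phi(q)=J(p,q)^{-2}\Phi(p)$. Therefore $\operatorname{Res}_q\Omega=-\operatorname{Res}_p\Omega$. The Weierstrass residues cancel in pairs, and the residue theorem gives (3). $\qquad\blacksquare$

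## 4. Remarks on the statement

These remarks are not part of the proof. They show that the factor $\kappa$ and the condition on the marking belong to the identities and are not limitations of the method. They also justify a comment in the introduction.

**Remark 1 (the factor $\kappa$ is necessary).** Replace $X$ by $aX$. This leaves $\tau$, $u$ and the forms $E$, $\eta$ unchanged. It multiplies each $x_{ij}$ by $a$, and $\kappa$ by $a^2$. The left side of (2) is multiplied by $a^2$, so (2) with $\kappa$ omitted cannot hold for all choices of branch points.

More precisely, $T_2\neq0$ for generic characteristics. The Theorem therefore shows that the formulas printed in [BB] hold exactly when $\kappa=1$ for $\beta=2$, and exactly when $\kappa^2=1$ for $\beta=1,4$.

**Remark 2 (the earlier geometric proof for $\beta=1$).** That proof goes through [BB, Theorem 5.6], applied with generic characteristics. This asserts, for every $\vartheta=\vartheta_{\mu,\nu}(\cdot\mid\tau)$, a version of (3) in which each product $T_i$ is replaced by a single value of $\vartheta$. In particular, $T_3$ and $T_4$ become $\vartheta(u_1-u_2-u_3+u_4)$ and $\vartheta(u_1-u_2+u_3-u_4)$.

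At $z_1=z_2$ we have $H_{12}=0$, so the assertion reduces to $\vartheta(u_3-u_4)=\vartheta(u_4-u_3)$. This forces $\nabla\vartheta(0)=0$, which is false for generic characteristics. Our proof does not use this intermediate statement.

**Remark 3 (part (b) fails for some markings).** Let $g=3$, with Weierstrass points $p_0,\dots,p_7$. The half-periods modulo periods correspond to even subsets $S$ of these points modulo complement. The class of $u(p_j)-u(p_0)$ corresponds to $\{p_0,p_j\}$, and the intersection form is $|S\cap S'|\bmod 2$ [M, Ch. IIIa].

The quadratic form $Q(S)=|S|/2\bmod2$ refines this pairing. It has $36$ zeros, so its Arf invariant is $0$. Symplectic bases modulo $2$ lift to $\mathbb Z$, so there is a marking in which $Q(m+\tau n)=4\,m\cdot n\bmod2$. In this marking, $4\,m\cdot n$ is odd for all seven differences $u(p_j)-u(p_0)=m+\tau n$.

Suppose that (3) held in this marking for all real characteristics. For $\beta=1$, take $\mu=0$ and average over $\nu\in[0,1]^3$. Termwise integration replaces $\Phi$ by
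$$\overline\Phi(t)=\vartheta_{0,0}\big(2u(t)-v\mid\tau\big).$$
For $\beta=4$, taking $\nu=0$ and averaging over $\mu\in[0,1]^3$ gives the same function, times a nonzero Gaussian integral independent of $t$. In either case, Step 4 would force the Weierstrass residues of $\overline\Phi R/dX$ to sum to zero.

However, quasi-periodicity gives
$$\overline\Phi(p_j)=(-1)^{4m\cdot n}J(p_0,p_j)^{-2}\,\overline\Phi(p_0)=-J(p_0,p_j)^{-2}\,\overline\Phi(p_0).$$
By (9), the eight residues are equal. They are nonzero for generic $z_i$, because the values of $v$ contain an open subset of $\mathbb C^3$. This is a contradiction.
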